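\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{The anticanonical Seshadri constant of a Fano~manifold can be irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a smooth Fano fourfold whose anticanonical divisor has Seshadri constant $\sqrt3$ at a very general point. It follows that Fano manifolds with an irrational anticanonical Seshadri constant exist in every dimension larger than three.
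\end{abstract}

\maketitle

\section{Introduction}

Seshadri constants were introduced by J.-P.~Demailly \cite{Dem} to measure the positivity of a line bundle near a point. For a nef divisor $L$ on a smooth projective variety $X$ and a point $x\in X$, one sets
\[
\eps(L;x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},
\]
where $C$ runs over the curves through $x$. Whether this number can be irrational was a long-standing question, see \cite[Section~5.1]{Laz}. M.~Dumnicki, A.~K\"uronya, C.~Maclean and T.~Szemberg showed that the SHGH conjecture predicts irrational values on blowups of the plane \cite{DKMS}. Unconditional examples appeared in 2026, at about the time of OpenAI's proofs of Nagata's conjecture and of the qualitative Nagata--Biran conjecture \cite{OAI1}, \cite{OAI2}. A.~Laface and L.~Ugaglia obtained the value $2\sqrt5$ on the blowup of the plane at nine very general points \cite{LU}, and S.~Rollenske found irrational values on K3 surfaces and on surfaces of general type \cite{Rol}.

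The question has a different flavor for Fano manifolds. Their nef and effective cones are rational polyhedral, and they carry a distinguished polarization whose Seshadri constants have been studied in their own right. T.~Bauer and T.~Szemberg \cite{BS}, and Y.~Liu and Z.~Zhuang \cite{LZ}, characterized projective space through large values of $\eps(-K_X;x)$. A.~Broustet computed these constants for del Pezzo surfaces \cite{Bro}, and A.~Ito computed them at a very general point of the very general member of each family of Fano threefolds of Picard number one \cite{Ito}. All of these values are rational. To our knowledge, no smooth Fano variety was known to have an irrational Seshadri constant, for any polarization and at any point.

Here we show that rationality fails already for the anticanonical divisor at a very general point.

\begin{theorem}\label{thm.fano}
For every $n\geq4$ there exists a smooth complex Fano variety $X$ of dimension $n$ such that $\eps(-K_X;x)=\sqrt3$ for a very general point $x\in X$.
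\end{theorem}

By \cite{Bro} there is no irrational example in dimension two. We do not settle the case of threefolds.

Our fourfold comes from a del Pezzo surface $S$ of degree one. Let $S^{[2]}$ be the Hilbert scheme of subschemes of $S$ of length two, let $H=-K_{S^{[2]}}$, and let $2\delta$ be the class of the divisor of nonreduced subschemes. The subschemes lying on an anticanonical curve of $S$ form a divisor, which can be contracted to give a smooth Fano fourfold $W$ of Picard number nine:
\[
c\colon S^{[2]}\longrightarrow W,\qquad c^*(-K_W)=2H-\delta,
\]
see Section~\ref{sec.hilb}. We do not claim that $W$ is a new variety. It should be compared with the Fano fourfold that C.~Casagrande, G.~Codogni and A.~Fanelli construct as a moduli space of vector bundles on $S$ \cite{CCF}, although we do not use that description. Theorem~\ref{thm.fano} follows from the case $d=2$ of the next result.

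\begin{theorem}\label{thm.hilb}
Let $S$ be a del Pezzo surface of degree one whose anticanonical pencil has nonconstant $j$-invariant, and let $x\in S^{[2]}$ be a very general point. Then
\[
\eps(dH-\delta;x)=\sqrt{d^2-1}\qquad\text{for every integer } d\geq2.
\]
\end{theorem}

\subsection{Strategy}
Write $x=\{p_1,p_2\}$. The subschemes containing $p_i$ form a surface $Y_i\cong\Bl_{p_i}S$ through $x$, on which $dH-\delta$ has self-intersection $d^2-1$. This gives the upper bound. For the lower bound we separate the curves lying in $Y_1\cup Y_2$ from those along which both points move.

The first kind is controlled by a nef class of square zero on $\Bl_{p_1,p_2}S$. In Section~\ref{sec.toric} we produce this class, and a second one, by degenerating to toric surfaces and projecting their polygons along a suitable lattice direction. The use of degenerating theta functions to reach polygons with irrational slopes is an idea that we owe to the recent work on Nagata's conjecture \cite{OAI1}. The estimate on the toric side is of the kind used by M.~Dumnicki \cite{Dum} and A.~Ito \cite{Ito}. We give full proofs of what we need.

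For $d\geq3$ the second nef class disposes of the remaining curves at once. In the Fano case $d=2$ it only gives the bound $\sqrt2$, and closing the gap between $\sqrt2$ and $\sqrt3$ is the main step of the paper. In Section~\ref{sec.jac} we observe that an offending curve lies on an anticanonical divisor of $W$ with a node at $x$. This divisor is isomorphic in codimension one to the relative Jacobian of a pencil of genus two curves, where $x$ becomes a section. Translating by that section moves divisors with large multiplicity along the zero section to $x$, and yields the bound $59/34>\sqrt3$.

\subsection{Notation}
We work over $\CC$. A property holds at a very general point if it holds outside a countable union of proper closed subsets. In statements about $L\cdot C/\mult_xC$, the curve $C$ is reduced and irreducible. We use the same symbol for a divisor class and its pullback to a blowup, and we write $\sim$ and $\sim_\QQ$ for linear and $\QQ$-linear equivalence. For $P\subseteq\RR^2$, we denote by $V(P)$ the span of the Laurent monomials $v^iw^s$ with $(i,s)\in P\cap\ZZ^2$. A segment has lattice length $\alpha$ if the difference of its endpoints is $\alpha$ times a primitive vector of $\ZZ^2$.

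\section{Background}

\subsection{Del Pezzo surfaces of degree one}\label{sec.dp}
Throughout the paper, $S$ is a surface as in Theorem~\ref{thm.hilb} and $\eta=-K_S$. A general del Pezzo surface of degree one satisfies the hypothesis. We use the following classical facts, see \cite[Sections~8.3 and 8.8]{Dol}.

The linear system $|\eta|$ is a pencil whose base scheme is a reduced point $o$. Its members are integral Weierstrass cubics with origin $o$. By our hypothesis, all but finitely many elliptic curves occur among them. An irreducible curve of $\eta$-degree one is either a member of $|\eta|$ or one of the $240$ exceptional curves.

Given a smooth member $D\in|\eta|$, the complement of another member is an affine surface
\begin{equation}\label{eq.weier}
y^2=z^3+a(w)z+b(w),\qquad \deg a\leq4,\quad\deg b\leq6,
\end{equation}
in which $D$ is given by $w=0$. In this chart $H^0(S,k\eta)$ has the basis
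\begin{equation}\label{eq.basis}
w^sz^iy^j,\qquad s,i\geq0,\quad j\in\{0,1\},\quad s+2i+3j\leq k.
\end{equation}

The system $|2\eta|$ defines a double cover $\pi$ of a quadric cone in $\PP^3$, and the members of $|\eta|$ are the preimages of the rulings. We denote the covering involution by $p\mapsto p'$. A member $G\in|2\eta|$ has arithmetic genus two, its dualizing sheaf is $\cO_G(\eta)$, and $|\omega_G|$ is cut out by $|\eta|$. If $G$ is smooth, then $p\mapsto p'$ restricts to its hyperelliptic involution.

\subsection{The Hilbert square and the fourfold $W$}\label{sec.hilb}
The variety $S^{[2]}$ is a smooth projective fourfold of Picard number ten, and a crepant resolution of the symmetric square of $S$, see \cite{Fog1}, \cite{Fog2}. Thus $H=-K_{S^{[2]}}$ is the pullback of the ample class induced by $\eta$ on the symmetric square. It is nef and big. The curves with $H\cdot C=0$ are the fibers of the resolution, and they have $\delta\cdot C=-1$. We set
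\[
L_d=dH-\delta .
\]
This is the determinant of the rank two bundle with fiber $H^0(Z,\cO_Z(d\eta))$ at $Z$. Hence a pencil in $|d\eta|$ defines a section of $L_d$, which vanishes at the subschemes contained in a member of the pencil.

For $p\in S$, the subschemes containing $p$ form a surface $Y_p\cong\Bl_pS$. If $e$ is its exceptional curve, then
\begin{equation}\label{eq.restriction}
L_d|_{Y_p}=d\eta-e .
\end{equation}
Let $E\in|L_1|$ be the divisor defined by the pencil $|\eta|$, so that $L_d\sim(d-1)H+E$.

\begin{proposition}\label{prop.W}
There exist a smooth Fano fourfold $W$ and a smooth surface $\Sigma\subset W$ such that $S^{[2]}$ is the blowup $c\colon\Bl_\Sigma W\to W$, with exceptional divisor $E$. Moreover, $c^*(-K_W)=L_2$.
\end{proposition}

\begin{proof}
Let $\Sigma=\Bl_oS$ be the total space of the pencil $|\eta|$. A subscheme of length two lies on at most one member, so $E$ is the relative Hilbert scheme of $\Sigma\to\PP^1$. A subscheme of length two of an integral plane cubic spans a line, which meets the cubic in a residual point. Conversely, it is determined by this point and this line. Therefore $E$ is a $\PP^1$-bundle over $\Sigma$. A general fiber $\phi$ is a pencil of degree two on a smooth member of $|\eta|$, and has four nonreduced elements. It follows that $H\cdot\phi=1$ and $\delta\cdot\phi=2$, so $E\cdot\phi=-1$ and $L_2\cdot\phi=0$.

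If $C\not\subset E$, then $L_2\cdot C=H\cdot C+E\cdot C>0$, because $E\cdot C=1$ when $H\cdot C=0$. The restriction $L_2|_E$ is the pullback of a class $M$ on $\Sigma$. The surface $Y_o$ lies in $E$ and maps onto $\Sigma$. By \eqref{eq.restriction}, the pullback of $M$ to $Y_o$ is $2\eta-e$. This class is ample, since it is the sum of the semiample classes $\eta$ and $\eta-e$, which do not vanish on a common curve. Hence $M$ is ample.

We have shown that $L_2$ is nef and vanishes exactly on the fibers of $E\to\Sigma$. As $L_2-K_{S^{[2]}}=L_2+H$ is nef and big, $L_2$ is semiample by the basepoint-free theorem \cite[Theorem~3.3]{KM}. Let $c\colon S^{[2]}\to W$ be the contraction it defines. Since $E\cdot\phi=-1$, the criterion of A.~Fujiki and S.~Nakano \cite{FN} shows that $W$ is smooth and that $c$ is the blowup of a copy of $\Sigma$. Finally $c^*(-K_W)=H+E=L_2$, so $-K_W$ is ample.
\end{proof}

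We identify $S^{[2]}\setminus E$ with $W\setminus\Sigma$. For $x$ in this open set, the curves through $x$ in the two varieties correspond to each other, so
\begin{equation}\label{eq.same}
\eps(-K_W;x)=\eps(L_2;x).
\end{equation}

A curve $C\subset S^{[2]}$ sweeps out an effective one-cycle $\Gamma_C$ on $S$, namely the pushforward of the universal family over the normalization of $C$. It satisfies $\eta\cdot\Gamma_C=H\cdot C$.

\begin{lemma}\label{lem.sweep}
Let $x=\{p_1,p_2\}$ with $p_1\neq p_2$, and let $C$ be a curve through $x$ not contained in $Y_{p_1}\cup Y_{p_2}$. Then $\mult_{p_i}\Gamma_C\geq\mult_xC$ for $i=1,2$.
\end{lemma}

\begin{proof}
Near $x$, the variety $S^{[2]}$ is analytically the product of neighborhoods of $p_1$ and $p_2$. A branch of $C$ at $x$ is a pair of arcs centered at $p_1$ and $p_2$, and neither is constant. The multiplicity of the branch is the smaller of the orders of the two arcs. The claim follows by summing over the branches.
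\end{proof}

\subsection{Preliminaries on nef classes of square zero}
We will check nefness by proving that certain linear systems are empty.

\begin{lemma}\label{lem.nef}
Let $\xi$ be a real divisor class on a smooth projective surface with $\xi^2=0$ and $\xi\cdot A>0$ for some nef class $A$. If $\xi$ is not big, then it is nef.
\end{lemma}

\begin{proof}
Suppose that $\xi\cdot C<0$. For small $t>0$ the class $\xi-tC$ has positive square and positive intersection with $A$, so it is big. Then $\xi$ is big as well.
\end{proof}

\subsection{Preliminaries on Jacobians in genus two}\label{sec.theta}
Let $G$ be a smooth curve of genus two over an algebraically closed field of characteristic zero, with hyperelliptic involution $q\mapsto q'$. Every nonzero $z\in\Pic^0(G)$ is the class of $Z-K_G$ for a unique effective divisor $Z$ of degree two. For $q\in G$, let
\[
\Theta_q=\{q+r-K_G\;|\;r\in G\}\subset\Pic^0(G).
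\]
This is a smooth curve through the origin, and it contains a point $z\neq0$ exactly when $q$ lies on the corresponding divisor $Z$. For distinct points $q_1,q_2$ with $q_2\neq q_1'$, and $u=q_1+q_2-K_G$, the relation $q+q'\sim K_G$ gives
\begin{equation}\label{eq.theta}
-\Theta_q=\Theta_{q'},\qquad \Theta_{q_1}-u=\Theta_{q_2'},\qquad \Theta_{q_1}\cap\Theta_{q_2}=\{0,u\}.
\end{equation}
Here $-\Theta_q$ and $\Theta_{q_1}-u$ are images under inversion and translation.

\section{Proof of Main Theorems}

Section~\ref{sec.toric} deals with the blowup of $S$ at two points, and Section~\ref{sec.jac} with the curves in $W$ along which both points move. The two are combined in Sections~\ref{sec.proofhilb} and \ref{sec.prooffano}.

\subsection{A degeneration to blowups of toric surfaces}\label{sec.toric}
We begin with a bound on multiplicities at points of the torus.

\begin{lemma}\label{lem.toric}
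Let $P\subset\RR^2$ be a convex polygon which is the union of two triangles meeting along a common side $I$. Suppose that $I$ has rational direction and lattice length $\alpha$, and that $P$ has area $r\alpha^2/2$ for a positive integer $r$. Then there exist $r$ distinct points of $(\CC^*)^2$, one of which is $(1,1)$, such that no nonzero element of $V(P)$ has multiplicity larger than $\alpha$ at all of them.
\end{lemma}

\begin{proof}
After a monomial change of coordinates we may assume that $I$ is vertical. The projection of $P$ to the horizontal axis then has length $r\alpha$. For $0\leq b\leq\alpha$, the vertical lines meeting $P$ in a segment of length at least $b$ project onto an interval of length $r(\alpha-b)$. For $b>\alpha$ there are no such lines.

Choose the $r$ points on the curve $w=1$. Given $0\neq f\in V(P)$, write $f=(w-1)^bg$ with $g(v,1)\neq0$. If the coefficient of $v^i$ in $f$ is nonzero, it is divisible by $(w-1)^b$, so $P$ meets the vertical line over $i$ in a segment of length at least $b$. Hence $b\leq\alpha$, and the exponents of $g(v,1)$ lie in an interval of length $r(\alpha-b)$. So $g(v,1)$ has at most $r(\alpha-b)$ zeros in $\CC^*$, counted with multiplicity. At one of our points $g$ therefore has multiplicity at most $\alpha-b$, and $f$ has multiplicity at most $\alpha$.
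\end{proof}

For a positive integer $k$ and a real number $\tau$, consider the triangle
\[
P_{k,\tau}=\{(i,s)\in\RR^2\;|\;s\geq0,\ \ 0\leq i+(k-s)\tau\leq k-s\},
\]
with vertices $(0,k)$, $(-\tau k,0)$ and $((1-\tau)k,0)$. The elements of $V(P_{k,\tau})$ are regular functions on $\CC^*\times\CC$. The next lemma compares $S$ with these triangles. Its point is that the real parameter $\tau$ can be chosen freely.

\begin{lemma}\label{lem.tate}
Let $\tau\in(0,1)$ be irrational and let $k,n_1,n_2$ be positive integers. Suppose that there are distinct points $x_1,x_2\in\CC^*\times\CC$ such that no nonzero element of $V(P_{k,\tau})$ has multiplicity at least $n_1$ at $x_1$ and at least $n_2$ at $x_2$. Then, for general $p_1,p_2\in S$, no member of $|k\eta|$ has multiplicity at least $n_1$ at $p_1$ and at least $n_2$ at $p_2$.
\end{lemma}

\begin{proof}
The hypothesis says that a linear map to a space of jets is injective. This condition persists under small deformations, and we use it twice.

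For $0<q<1$, let $D_q=\CC^*/q^{\ZZ}$, with origin $o$ the class of $1$. For integers $N\geq1$ and $i$, set
\[
\theta_{N,i}(\zeta)=\sum_{l\in\ZZ}(-1)^{Nl}q^{\,il+Nl(l-1)/2}\zeta^{\,i+Nl}.
\]
Then $\theta_{N,i}(q\zeta)=(-\zeta)^{-N}\theta_{N,i}(\zeta)$, and $\theta_{1,0}$ has simple zeros on $q^\ZZ$ and no others. Thus, for any $N$ consecutive values of $i$, the functions $\theta_{N,i}/\theta_{1,0}^N$ form a basis of $H^0(D_q,\cO(No))$. We take the $N$ integers $i$ with $0<i+N\tau<N$, and substitute $\zeta=q^\tau v$. We have
\[
q^{-i\tau}\theta_{N,i}(q^\tau v)=\sum_{l\in\ZZ}(-1)^{Nl}q^{\,l(i+N\tau)+Nl(l-1)/2}\,v^{\,i+Nl},
\]
and the exponent of $q$ is positive for every $l\neq0$. As $q\to0$, this function therefore converges to $v^i$, locally uniformly on $\CC^*$. In particular $\theta_{1,0}(q^\tau v)\to1$. Consequently, after pulling back by the local isomorphism $(v,w)\mapsto(q^\tau v,w)$, a basis of
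\[
V_q=\bigoplus_{s=0}^kH^0\bigl(D_q,\cO((k-s)o)\bigr)\,w^s
\]
converges to the monomial basis of $V(P_{k,\tau})$. For all small $q$, the images of $x_1,x_2$ are distinct points of $(D_q\setminus o)\times\CC$, and no nonzero element of $V_q$ has multiplicities at least $n_1,n_2$ at them.

Fix such a $q$ for which $D_q$ is isomorphic to a member $D$ of $|\eta|$, and write $S$ as in \eqref{eq.weier}. Consider the family of affine surfaces
\[
S_t:\quad y^2=z^3+a(tw)z+b(tw),\qquad t\in\CC,
\]
together with the span of the monomials \eqref{eq.basis}. For $t=0$ we obtain $(D\setminus o)\times\CC$ and $V_q$. For $t\neq0$, rescaling $w$ gives back the chart \eqref{eq.weier} and $H^0(S,k\eta)$. The family is smooth along $S_0$, so our two points extend to local sections, and the jet map stays injective for small $t$. The conclusion thus holds for one pair of distinct points of $S$, and hence for a general pair.
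\end{proof}

\begin{proposition}\label{prop.surface}
Let $p_1,p_2\in S$ be very general, and let $e_1,e_2$ be the exceptional curves of $\Bl_{p_1,p_2}S$. Then,

\textbf{(a)} The class $\sqrt2\,\eta-e_1-e_2$ is nef.

\textbf{(b)} For every integer $d\geq2$, the class $d\eta-e_1-\sqrt{d^2-1}\,e_2$ is nef, and so is the class obtained by exchanging $e_1$ and $e_2$.
\end{proposition}

\begin{proof}
These classes have square zero and positive intersection with $\eta$. By Lemma~\ref{lem.nef} it is enough to show that they are not big. If $\eta-\beta_1e_1-\beta_2e_2$ is big, then $k\eta-n_1e_1-n_2e_2$ is effective for some positive integers $k$ and $n_i>\beta_ik$, because the big cone is open. There are countably many triples $(k,n_1,n_2)$, so it suffices to verify the hypothesis of Lemma~\ref{lem.tate} for each of them.

\textbf{(a)} Let $n_1,n_2>k/\sqrt2$, and take $\tau=2-\sqrt2$. The function $i-s+k$ has values $0$, $(\sqrt2-1)k$ and $\sqrt2k$ at the vertices of $P_{k,\tau}$, and the area of $P_{k,\tau}$ is $k^2/2$. Hence the chord through $(-\tau k,0)$ in the direction $(1,1)$ cuts $P_{k,\tau}$ into two triangles and has lattice length $\alpha=k/\sqrt2$. Lemma~\ref{lem.toric} with $r=2$ provides the required points.

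\textbf{(b)} Put $\beta=\sqrt{d^2-1}/d$, and let $n_1>k/d$ and $n_2>\beta k$. We take $\tau=1-\beta+1/d$, which is irrational and lies in $(0,1)$. Let
\[
Q=\{(i,s)\in P_{k,\tau}\;|\;i+(k-s)\tau\leq(1-\beta)k\}.
\]
This is a convex quadrilateral of area $(1-\beta^2)k^2/2=k^2/(2d^2)$, with consecutive vertices
\[
(0,k),\qquad(-\tau k,0),\qquad(-k/d,0),\qquad\bigl((1-\tau)(1-\beta)k,\ \beta k\bigr).
\]
The diagonal from $(-k/d,0)$ to $(0,k)$ has direction $(1,d)$ and lattice length $k/d$. By Lemma~\ref{lem.toric} with $r=1$, no nonzero element of $V(Q)$ has multiplicity at least $n_1$ at $(1,1)$.

Let $x_2=(1,0)$. The elements of $V(P_{k,\tau})$ with multiplicity at least $n_2$ at $x_2$ form a subspace $V'$ with basis
\[
v^i(1-v)^{\max(n_2-s,0)}w^s,\qquad s\geq0,\quad 0\leq i+(k-s)\tau\leq\min(k-s,k-n_2).
\]
All these pairs $(i,s)$ lie in $Q$. If we substitute $tv$ for $v$ and divide by $t^i$, the basis converges to a set of distinct monomials of $V(Q)$ as $t\to0$. So for small $t\neq0$, no nonzero element of $V'$ has multiplicity at least $n_1$ at $x_1=(t,1)$.
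\end{proof}

\subsection{Curves on a nodal anticanonical divisor}\label{sec.jac}
Throughout this subsection, $p_1,p_2\in S$ are very general and $x=\{p_1,p_2\}$. In particular, $p_1$ and $p_2$ lie on distinct smooth members $D_1,D_2\in|\eta|$, on no exceptional curve, and outside the ramification locus of $\pi$. Our goal is Proposition~\ref{prop.main} below.

The members of $|2\eta|$ through $p_1$ and $p_2$ form a pencil $\Pi$. Its base scheme consists of the four reduced points $p_1,p_2,p_1',p_2'$, so every member is smooth at these points. Blowing them up, we get a genus two fibration $\cG\to\PP^1$, with sections $e_1,e_2,e_1',e_2'$. A member of $\Pi$ which is not integral is a sum of two curves of $\eta$-degree one. Hence the only such member is $D_1+D_2$.

The pencil $\Pi$ defines a section of $L_2$, and therefore a section of $-K_W$. Let $T\subset W$ be its zero divisor. Two generators $s_1,s_2$ of $\Pi$ give local coordinates at $p_1$ and at $p_2$, and near $x$ the equation of $T$ at $\{q_1,q_2\}$ is
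\begin{equation}\label{eq.node}
s_1(q_1)s_2(q_2)-s_2(q_1)s_1(q_2)=0 .
\end{equation}
So $T$ has an ordinary double point at $x$.

Let $J\to\PP^1$ be the relative Jacobian of $\cG$, which parametrizes the line bundles of degree zero on each component of a fiber. It is a smooth separated group scheme with irreducible fibers, see \cite[Sections~9.4 and 9.5]{BLR}. We write $F$ for the class of a fiber and $u$ for the section $p_1+p_2-K_G$, where $G$ varies in $\Pi$.

\begin{lemma}\label{lem.small}
The threefold $T$ is normal, and there is a birational map $J\dashrightarrow T$ which is an isomorphism in codimension one. Over a neighborhood of $x$ it is a small resolution with exceptional curve $u$.
\end{lemma}

\begin{proof}
Let $U$ be the smooth threefold of pairs $(G,Z)$, where $G\in\Pi$ and $Z\notin E$ is a subscheme of length two of the smooth locus of $G$. If $G=D_1+D_2$, then $Z$ has one point on each component. We thus have a morphism
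\[
U\longrightarrow J,\qquad(G,Z)\longmapsto\cO_G(Z)\otimes\omega_G^{-1}.
\]
If $h^0(\cO_G(Z))\geq2$, then $\omega_G(-Z)$ has a nonzero section by Riemann--Roch. It has degree zero on each component, so it is trivial and $Z\in E$. Hence our morphism is injective. Its image contains every nonzero point of every smooth fiber, and is dense in the finitely many remaining fibers. By Zariski's main theorem, it identifies $U$ with an open subset of $J$ whose complement has codimension at least two.

Now consider $U\to T$, $(G,Z)\mapsto Z$. It contracts the four sections for which $Z\notin E$ is a pair of base points of $\Pi$, one of which is $u$. Any other $Z$ lies on a unique member of $\Pi$, which depends regularly on $Z\in T\setminus\Sigma$. So the morphism is an open immersion away from these sections. Near $x$ it is a small resolution of \eqref{eq.node}.

A point of $T$ outside the image either lies in $\Sigma$, or is a subscheme of some $G\in\Pi$ passing through a singular point of $G$. Points of the second kind form a set of dimension at most one. A general pair of points on a general member of $|\eta|$ lies on no member of $\Pi$, so $\Sigma\not\subset T$ and $\dim(T\cap\Sigma)\leq1$. Therefore $T$ is irreducible, smooth in codimension one, and isomorphic to $J$ in codimension one. As a divisor in a smooth variety, it is normal.
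\end{proof}

Let $\Lambda\in\Pic(J)$ be the class corresponding to $-K_W|_T$. On $U$ it is the pullback of $H$, since $L_2\sim H+E$. A divisor $B$ on $\cG$ determines a divisor $\langle B\rangle$ on $J$: we pull $B$ back to the universal subscheme over $U$, push it forward to $U$, and take the closure. This operation is additive and respects linear equivalence and effectivity. Each point $q$ of $B$ on the geometric generic fiber of $\cG$ contributes the curve $\Theta_q$ of Section~\ref{sec.theta} to the restriction of $\langle B\rangle$ to the geometric generic fiber of $J$.

We have $\langle\eta\rangle\sim\Lambda$, and the strict transform $\widetilde D_i$ of $D_i$ satisfies $\langle\widetilde D_i\rangle\sim F$. Since $\eta\sim\widetilde D_i+e_i+e_i'$, we obtain
\begin{equation}\label{eq.pair}
\langle e_i+e_i'\rangle\sim\Lambda-F\qquad\text{for } i=1,2.
\end{equation}
For $n\in\ZZ$, let $t_n$ be the translation of $J$ by $nu$, and define
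\[
A_n=t_n\langle e_1+e_2\rangle .
\]
By \eqref{eq.theta} we have $A_{-1}=\langle e_1'+e_2'\rangle$, as neither side has a vertical component.

\begin{lemma}\label{lem.classes}
For all $n\in\ZZ$ we have
\[
2\Lambda\sim A_0+A_{-1}+2F\qquad\text{and}\qquad A_{n+1}+A_{n-1}\sim2A_n+2F .
\]
Moreover, $\Lambda$ has degree $n^2-1$ on the section $nu$.
\end{lemma}

\begin{proof}
The first relation is the sum of the two relations \eqref{eq.pair}. By the theorem of the square, $A_1+A_{-1}-2A_0$ is trivial on the generic fiber. The fibers of $J$ are reduced and irreducible, so $A_1+A_{-1}-2A_0\sim\gamma F$ for some integer $\gamma$.

To find $\gamma$ we take degrees on $u$. This section lies in $U$ and is contracted to $x$, so $\Lambda\cdot u=0$. It is disjoint from $A_{-1}$, because $\{p_1,p_2\}$ contains neither $p_1'$ nor $p_2'$. The first relation now gives $A_0\cdot u=-2$. The involution $z\mapsto2u-z$ fixes $u$, and by \eqref{eq.theta} it maps $A_0$ to $t_2A_{-1}=A_1$. So $A_1\cdot u=-2$ as well, and $\gamma=2$. Translating, we get the second relation for every $n$.

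It follows that $A_0\cdot nu=A_{1-n}\cdot u$ equals $-2$ for $n=0,1$, and has second difference $2$ as a function of $n$. Hence it equals $n^2-n-2$, and $A_{-1}\cdot nu=n^2+n-2$. The first relation gives $\Lambda\cdot nu=n^2-1$.
\end{proof}

The following proposition is the estimate that separates the Fano case from the bound $\sqrt2$.

\begin{proposition}\label{prop.main}
Let $C\subset S^{[2]}$ be a curve through $x$ which is not contained in $Y_{p_1}\cup Y_{p_2}$. Then
\[
L_2\cdot C\geq\frac{59}{34}\,\mult_xC .
\]
\end{proposition}

\begin{proof}
Put $m=\mult_xC$ and $\ell=L_2\cdot C=-K_W\cdot c(C)$. If $c(C)\not\subset T$, then $\ell\geq2m$ by \eqref{eq.node}. So we assume that $c(C)\subset T$, and let $C'\subset J$ be its strict transform. The generic point of $C'$ lies in $U$, and $C'$ is not one of the four contracted sections, which include $u$ and $-u$. Moreover $C'$ meets $u$, so $C'\not\subset A_{-1}$.

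Suppose first that $C'$ lies in the fiber over some $G\in\Pi$. Then $\Gamma_C$ is supported on $G$. If $G$ is integral, then $\Gamma_C=aG$, and $a\geq m$ by Lemma~\ref{lem.sweep}, since $G$ is smooth at $p_1$. Otherwise $\Gamma_C=a_1D_1+a_2D_2$ with $a_1,a_2\geq m$. As $C\not\subset E$, in both cases $\ell\geq H\cdot C=\eta\cdot\Gamma_C\geq2m$.

From now on $C'$ dominates $\PP^1$. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If $\Delta\sim_\QQ\Lambda$ is an effective $\QQ$-divisor on $J$ with multiplicity at least $\mu$ along $u$, and its support does not contain $C'$, then $\ell\geq\mu m$.
\end{itemize}
Indeed, by Lemma~\ref{lem.small}, a multiple $k\Delta$ corresponds to a section of $-kK_W|_T$ which does not vanish identically on $c(C)$. The blowup of the small resolution along $u$ is the blowup of the vertex of the quadric cone \eqref{eq.node}. Hence this section lies in the $\lceil k\mu\rceil$-th power of the maximal ideal of $x$, and $k\ell\geq k\mu m$.

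Set $\rho=141/100<\sqrt2$. By Proposition~\ref{prop.surface}(a) and the Nakai--Moishezon criterion, the class $\eta-\frac\rho2(e_1+e_2)$ is ample on $\Bl_{p_1,p_2}S$. Let $k$ be such that its $k$-th multiple is very ample, and let $B$ be the pullback to $\cG$ of a general member of that system. Define
\[
N=\tfrac1k\,t_1\langle B\rangle .
\]
The divisor $B$ has degree $k(2-\rho)$ on the fibers of $\cG$, and every $\Theta_q$ passes through the origin. Hence
\begin{equation}\label{eq.mult}
\mult_uN\geq2-\rho,\qquad\text{while}\qquad\mult_uA_0\geq2
\end{equation}
by \eqref{eq.theta}. Since $C'\neq u$, a geometric generic point of $t_{-1}C'$ is a nonzero point of the Jacobian. It corresponds to a unique effective divisor of degree two, whose points lie on at most two curves of $\cG$. A general $B$ contains neither of these curves. Therefore $C'$ is not contained in the support of $N$.

We also consider the effective divisors $R_i=t_{-1}\langle e_i+e_i'\rangle$ for $i=1,2$. By Lemma~\ref{lem.classes} and \eqref{eq.pair},
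\begin{align*}
N&\sim_\QQ\tfrac12(A_1+A_0)+F-\tfrac\rho2A_1\sim_\QQ\bigl(\tfrac32-\rho\bigr)A_0+\tfrac{\rho-1}2A_{-1}+(2-\rho)F,\\
R_i&\sim_\QQ\tfrac12(A_{-1}+A_{-2})\sim_\QQ-\tfrac12A_0+\tfrac32A_{-1}+F.
\end{align*}
Comparing coefficients with $\Lambda\sim_\QQ\frac12A_0+\frac12A_{-1}+F$, we find
\begin{align}
(7-4\rho)\Lambda&\sim_\QQ2N+(2-\rho)A_0+(3-2\rho)R_i,\label{eq.strong}\\
(2-\rho)\Lambda&\sim_\QQ N+\tfrac{\rho-1}2A_0+\tfrac{3-2\rho}2A_{-1}.\label{eq.weak}
\end{align}
All the coefficients here are positive. The curve $C'$ is not contained in $A_0$, because $C\not\subset Y_{p_1}\cup Y_{p_2}$.

If $C'\not\subset R_i$ for some $i$, then $(*)$, \eqref{eq.mult} and \eqref{eq.strong} give
\[
\ell\geq\frac{4(2-\rho)}{7-4\rho}\,m=\frac{59}{34}\,m .
\]

It remains to treat the case $C'\subset R_1\cap R_2$. The divisors $t_{-1}\langle e_i\rangle$ are the components of $A_{-1}$, and do not contain $C'$. Hence $t_1C'\subset\langle e_1'\rangle\cap\langle e_2'\rangle$. By \eqref{eq.theta}, the curve $t_1C'$ is the zero section or the section $-u$. Since $C'\neq-u$, we conclude that $C'$ is the section $-2u$.

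The map $C'\to c(C)$ is birational. It is given by the restriction to $C'$ of a system of sections of a multiple of $\Lambda$, after the removal of base points. So $\ell\leq\Lambda\cdot C'=3$ by Lemma~\ref{lem.classes}. On the other hand, $(*)$, \eqref{eq.mult} and \eqref{eq.weak} give
\[
\ell\geq\frac{m}{2-\rho}>\frac32\,m .
\]
Thus $m=1$ and $\ell\geq2$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.hilb}}\label{sec.proofhilb}
Let $x=\{p_1,p_2\}$ be very general and let $d\geq2$. Under the isomorphism $Y_{p_1}\cong\Bl_{p_1}S$, the point $x$ corresponds to $p_2$ and $L_d$ restricts to $d\eta-e_1$, see \eqref{eq.restriction}. The Seshadri constant of this restriction at $x$ is the largest $t$ for which $d\eta-e_1-te_2$ is nef \cite[Proposition~5.1.5]{Laz}. For $t>\sqrt{d^2-1}$ this class has negative square, and for $t=\sqrt{d^2-1}$ it is nef by Proposition~\ref{prop.surface}(b). The same holds for $Y_{p_2}$. Hence the infimum of $L_d\cdot C/\mult_xC$ over the curves $C\subset Y_{p_1}\cup Y_{p_2}$ through $x$ is exactly $\sqrt{d^2-1}$.

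Let $C$ be any other curve through $x$, and put $m=\mult_xC$. If $d=2$, then $L_2\cdot C>\sqrt3\,m$ by Proposition~\ref{prop.main}, because $59^2=3481>3468=3\cdot34^2$.

Now let $d\geq3$. By Proposition~\ref{prop.surface}(a) and Lemma~\ref{lem.sweep}, we have $\sqrt2\,\eta\cdot\Gamma_C\geq2m$. Since $C\not\subset E$,
\[
L_d\cdot C\geq(d-1)\,H\cdot C\geq\sqrt2\,(d-1)\,m\geq\sqrt{d^2-1}\,m,
\]
where the last inequality is equivalent to $2(d-1)\geq d+1$. \qed

\subsection{Proof of Theorem~\ref{thm.fano}}\label{sec.prooffano}
By Proposition~\ref{prop.W}, the fourfold $W$ is smooth and Fano. By \eqref{eq.same} and Theorem~\ref{thm.hilb}, we have $\eps(-K_W;x)=\sqrt3$ for very general $x\in W$. This settles the case $n=4$.

For $n\geq5$, let $X=W\times\PP^{n-4}$, and consider a point $(x,y)$ with $x$ as above. The curves in $W\times\{y\}$ show that $\eps(-K_X;(x,y))\leq\sqrt3$, and none of them gives a smaller ratio. Any other curve $C$ of multiplicity $m$ at $(x,y)$ pushes forward to a one-cycle of multiplicity at least $m$ at $y$, and hence of degree at least $m$. So $-K_X\cdot C\geq(n-3)m\geq2m$. \qed

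\medskip

Recall that a Mori dream space has a rational polyhedral nef cone \cite{HK}. A one-point blowup of a Fano manifold need not be a Mori dream space, as the infinitely many exceptional curves on the blowup of $S$ at a very general point show. In our examples the failure is visible on the plane spanned by the two distinguished divisor classes.

\begin{corollary}
Let $X$ be one of the Fano manifolds $W\times\PP^{n-4}$ with $n\geq4$, and let $E_x$ be the exceptional divisor of its blowup at a very general point $x$. The nef cone of $\Bl_xX$ meets the plane spanned by $K_X$ and $E_x$ in the cone generated by $-K_X$ and $-K_X-\sqrt3\,E_x$. In particular, $\Bl_xX$ is not a Mori dream space, and no curve computes $\eps(-K_X;x)$.
\end{corollary}

\end{document}
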